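\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\CH{\mathop{\rm CH}\nolimits}
\def\rank{\mathop{\rm rank}\nolimits}
\def\Sym{\mathbf{S}}
\def\PP{\mathbf{P}}
\def\QQ{\mathbf{Q}}
\def\CC{\mathbf{C}}
\def\ud{\underline{d}}
\def\eps{\varepsilon}
\def\prim{\mathrm{prim}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}

\begin{document}
\title[A short proof of a Noether-Lefschetz theorem]
{A short proof of the Noether-Lefschetz theorem for varieties of $r$-planes in complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By the theorems of Lefschetz and Noether, a very general complete intersection $X$ of dimension at least $2$ has Picard number $1$, apart from three families of surfaces. Jiang \cite{J} obtained the corresponding result for the variety of $r$-planes of $X$. This note gives a short proof of his theorem, based on counting the cycles of codimension $2$ on the square of that variety.

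Fix $r\geq 1$ and a sequence $\ud=(d_1,\ldots,d_s)$ of integers $\geq 2$. Let $V=\CC^{n+1}$, and let $X\subset\PP(V)$ be cut out by forms $f_1,\ldots,f_s$ of these degrees. Write $\Sigma$ for the tautological subbundle on $G=G(r+1,V)$. The scheme $F_r(X)\subset G$ of $r$-planes lying on $X$ is the zero scheme of a section of $\bigoplus_i\Sym^{d_i}\Sigma^*$. Put
$$\delta=(r+1)(n-r)-\sum_i\binom{d_i+r}{r},\qquad \eps=n-2r-s,\qquad \delta_-=\min\{\delta,\eps\}.$$
Debarre and Manivel proved the following by a dimension count \cite[Th\'eor\`eme 2.1]{DM}. It also holds, classically, for $r=0$.

\medskip
\noindent{\bf Theorem 1} {\em If $\delta_-\geq 0$, then $F_r(X)$ is non-empty for every choice of the $f_i$, and it is smooth of dimension $\delta$ for a general choice. If $\delta_->0$, it is connected.}
\medskip

For $\delta_-\geq 3$, the second Betti number of $F_r(X)$ is $1$. This was shown by Bonavero and Voisin \cite{BV} with Deligne's invariant cycle theorem, and by Debarre and Manivel \cite{DM} with Bott's theorem. We shall not use this result. Our goal is Jiang's theorem \cite[Theorem 3]{J}:

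\medskip
\noindent{\bf Theorem 2} {\em Suppose that $\delta\geq 2$, that $\delta_->0$, and that $X$ is very general. Then $\rho(F_r(X))=1$, with two exceptions:
\begin{itemize}
\item if $\ud=(2)$ and $n=2r+3$, then $\rho(F_r(X))=2$;
\item if $\ud=(2,2)$ and $n=2r+4$, then $\rho(F_r(X))=2r+6$.
\end{itemize}}
\medskip

The proof in \cite{J} is infinitesimal. It rests on Koszul resolutions, Bott's theorem, estimates for plethysms and computer decompositions of exterior powers. Cubic threefolds and odd-dimensional intersections of two quadrics are handled there through their intermediate Jacobians. None of these tools is needed below. The classical case shows the idea.

\begin{exam}\upshape
Let $S\subset\PP^3$ be a surface of degree $\geq 4$ whose coefficients are algebraically independent over $\QQ$, and let $k$ be the field they generate. If $D_1,\ldots,D_N$ are the Galois conjugates of a divisor on $S_{\bar k}$, the cycle $\sum D_j\times D_j$ is defined over $k$. Away from the diagonal, the total space of the family of all $S\times S$ is a vector bundle over an open subset of $\PP^3\times\PP^3$. Hence
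$$\sum D_j\times D_j\sim a\Delta_S+(\text{a cycle restricted from }\PP^3\times\PP^3).$$
Only the diagonal has a component in $H^{2,0}\otimes H^{0,2}$, so $a=0$. Thus the sum of squares $\sum[D_j]\otimes[D_j]$ vanishes modulo the hyperplane class, and so does each $[D_j]$.
\end{exam}

For $r$-planes, the diagonal is joined by the loci of pairs of planes which meet. At most two of all these loci have codimension $2$, and holomorphic $2$-forms again force their contribution to vanish, except in the two cases listed in Theorem 2.

Several ingredients come from earlier work. Computing generically defined cycles by stratifying a relative square is a method of Voisin \cite{V} and of Fu, Laterveer and Vial \cite{FLV}; the latter treat lines on cubic fourfolds. The count it leads to is an algebraic version of the second moment test for monodromy groups \cite{Ka}, and among earlier results on $F_r(X)$ it is closest in spirit to \cite{BV}. Testing a decomposition of the diagonal on holomorphic forms is the argument of Bloch and Srinivas \cite{BS}. The function $\phi$ below and its concavity are taken from \cite{DM}. For $\delta=0$, Hashimoto and Kadets \cite{HK} use the same function to count pairs of planes, and they observe the divisibility of the degree used in \S\ref{last}. The idea of Lemma \ref{cylinder} is due to Lewis \cite{L}. Our contribution is to combine these with the cycle $\sum D_j\times D_j$ to determine the Picard number.

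\section{Preliminaries}

Throughout, $\delta\geq 2$ and $\eps\geq 1$. In this section we set up the generic complete intersection and prove three lemmas about it.

Let $A$ be the affine space over $\QQ$ of all tuples $(f_1,\ldots,f_s)$. We fix a complex tuple whose coefficients are algebraically independent over $\QQ$; this excludes countably many hypersurfaces of $A(\CC)$. The coefficients generate a field $k\subset\CC$, which we identify with $\QQ(A)$. Then $X$ and $F:=F_r(X)$ are the generic fibres of the universal families. They are smooth and geometrically connected over $k$, of dimensions $m:=2r+\eps$ and $\delta$. Let $\eta$ be the hyperplane class of $X$ and $l$ the Pl\"ucker class of $F$.

Chow groups have rational coefficients and are taken without extending the ground field. Cohomology is that of the complex points, with rational coefficients unless Hodge types are involved. A {\em $k$-class} is the cohomology class of a $\QQ$-cycle defined over $k$. Such classes are stable under products, and under pull-back and push-forward by $k$-morphisms of smooth projective varieties.

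\begin{lemm}\label{bundle}
Let $O$ be a smooth irreducible variety over $\QQ$, let $J\subset A\times O$ be a vector subbundle of corank $c$ over $O$, and let $Z\subset O_k$ be the generic fibre of $J\to A$. Then $Z$ is either empty or integral of codimension $c$, and $\CH^*(O)\to\CH^*(Z)$ is surjective.
\end{lemm}
\begin{proof}
The variety $J$ is integral of dimension $\dim A+\dim O-c$, which gives the first claim. We have $\CH^*(O)\simeq\CH^*(J)$ by homotopy invariance, and every subvariety of $Z$ is the restriction of its closure in $J$.
\end{proof}

Taking $O=\PP^n$ and $O=G$, we see that {\em the $k$-classes of $X$ are polynomials in $\eta$, and the $k$-classes in $H^2(F)$ are multiples of $l$.}

Next, put $e=\sum_i(d_i-1)$ and
$$\phi(h)=h(\eps+s+h-1)-\sum_i\binom{d_i+h-1}{d_i},$$
so that
$$\phi(0)=0,\qquad\phi(1)=\eps,\qquad\phi(2)=2\eps+2-e,\qquad\phi(r+1)=\delta.$$
Let $\nu$ be the number of $h\in\{1,\ldots,r+1\}$ with $\phi(h)=2$.

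\begin{lemm}\label{numbers}
We have $\phi(h)\geq 2$ for $2\leq h\leq r+1$. If $\delta_-\geq 3$, or if $\ud=(2)$ and $\eps=1$, then $\nu=0$. Moreover $\nu\leq 1$, except in the following eight cases, where $\nu=\delta=2$:
\begin{itemize}
\item $\eps=2$, $r=1$, and $\ud=(5)$, $(4,2)$, $(3,3)$, $(3,2,2)$ or $(2,2,2,2)$;
\item $\eps=2$, and $(r,\ud)=(2,(3,2))$ or $(3,(2,2,2))$;
\item $\eps=1$, $r=2$, and $\ud=(3)$.
\end{itemize}
\end{lemm}
\begin{proof}
For $\ud=(2)$ we have $\phi(h)=\eps h+\binom h2$, and for $\ud=(2,2)$ we have $\phi(h)=\eps h$. The claims are then clear. For any other $\ud$, the second difference
$$\phi(h+1)-2\phi(h)+\phi(h-1)=2-\sum_i\binom{d_i+h-2}{h}$$
is negative for $h\geq 2$. Hence $\phi(h)>\delta_-$ for $1<h<r+1$, and the first two claims follow.

If $\eps=1$, then $4-e=\phi(2)\geq 2$ forces $\ud=(3)$. The sequence $\phi(1),\phi(2),\ldots$ begins $1,2,2,0$ and then decreases, so $r=\nu=1$ or $r=\nu=2$.

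If $\eps\geq 2$ and $\nu\geq 2$, then $\eps=\delta=\nu=2$. For $r=1$, this means $e=4$. For $r\geq 2$, we have $6-e=\phi(2)\geq 3$, so $\ud$ is $(3)$, $(4)$, $(3,2)$ or $(2,2,2)$. The respective sequences begin
$$2,4,5,4,0;\qquad 2,3,0;\qquad 2,3,2;\qquad 2,3,3,2,$$
and then decrease. Only the last two return to the value $2$.
\end{proof}

By the Lefschetz theorem, $H^*(X)$ is the direct sum of $H^m(X)_\prim$ and the span of the powers of $\eta$. We need two classical facts on the Hodge numbers of a smooth complete intersection of dimension $m\geq 3$.
\begin{itemize}
\item[(a)] For odd $m$, the space $H^m(X)_\prim$ vanishes only if $\ud=(2)$. For even $m$, it is purely of type $(\frac m2,\frac m2)$ exactly when $\ud=(2)$ or $(2,2)$, and its dimension is then $1$ or $m+3$ respectively \cite{De,R}.
\item[(b)] The space $H^{m-j,j}(X)_\prim$ is a graded piece of the Jacobian ring \cite{Di,Ko}. In particular, it is a quotient of
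$$\bigoplus_{a_1+\cdots+a_s=j,\ a_i\geq 0}\Sym^{\sum_i(a_i+1)d_i-n-1}V^*.$$
\end{itemize}

Let $p:I\to F$ be the universal $r$-plane and $q:I\to X$ the evaluation map. The cylinder map $\Psi=p_*q^*:H^*(X)\to H^{*-2r}(F)$ is a morphism of Hodge structures of type $(-r,-r)$.

\begin{lemm}\label{cylinder}
If $\eps\leq 2$, then $\Psi:H^m(X)_\prim\to H^\eps(F)$ is injective.
\end{lemm}
\begin{proof}
Write $X$ as a hyperplane section of a complete intersection $Y\subset\PP^{n+1}$ of multidegree $\ud$, again with algebraically independent coefficients. Define $F'$, $I'$, $p'$, $q'$ for $Y$ in the same way as for $X$.

The $r$-planes of $Y$ through a point $y$ correspond to the $(r-1)$-planes of a subscheme of $\PP(T_yY)=\PP^{n-s}$. Its equations are the Taylor terms at $y$, of degrees $2,\ldots,d_i$ for each $i$. The invariants $\delta$ and $\eps$ of this new problem equal $\delta-\eps$ and $\phi(2)-\eps$. Both are non-negative, so $q'$ is surjective by Theorem 1.

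Set $U=Y\setminus X$ and $\widetilde U=q'^{-1}(U)$, and consider
$$\Psi':H^{m+1}_c(U)\xrightarrow{\ q'^*\ }H^{m+1}_c(\widetilde U)\xrightarrow{\ p'_*\ }H^{\eps+1}_c(F'\setminus F).$$
The first arrow is injective. Indeed, if $\kappa$ is ample on $I'$ and $t=\dim I'-\dim Y$, then $q'_*(\kappa^t\cdot q'^*\beta)$ is a positive multiple of $\beta$. The second arrow is bijective, since $\widetilde U\to F'\setminus F$ is a bundle with fibre $\CC^r$.

In terms of relative cohomology, $\Psi'$ is the composite
$$H^{m+1}(Y,X)\xrightarrow{\ q'^*\ }H^{m+1}(I',I)\xrightarrow{\ p'_*\ }H^{\eps+1}(F',F).$$
Thus $\Psi'\partial=\partial\Psi$, where $\partial$ denotes the coboundary maps of the pairs. If $\Psi(\alpha)=0$, then $\partial\alpha=0$. So $\alpha$ comes from $H^m(Y)=H^m(\PP^{n+1})$, and it vanishes if it is primitive.
\end{proof}

\section{Proof of the main theorem when $\eps\geq 3$}

We first establish a criterion which is valid for every $\eps\geq 1$. Let $H=H^2(F)/\QQ l$, and let
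$$\pi:H^4(F\times F)\to H^2(F)\otimes H^2(F)\to H\otimes H$$
be the K\"unneth projection followed by the quotient map. Denote by $R\subset H\otimes H$ the image of the $k$-classes.

\begin{prop}\label{count}
We have $\dim R\leq\nu$.
\end{prop}
\begin{proof}
For $0\leq h\leq r+1$, let $O_h\subset G\times G$ be the variety of pairs of subspaces of $V$ whose intersection has dimension $h$. It is smooth and irreducible, of codimension $h(n-2r+h-1)$. In a basis adapted to such a pair, a form of degree $d$ vanishes on both subspaces if and only if
$$2\binom{d+r}{r}-\binom{d+h-1}{d}$$
specified coefficients vanish. So Lemma \ref{bundle} applies to $Z_h=(F\times F)\cap (O_h)_k$. It shows that $Z_h$ is either empty or integral of codimension $\phi(h)$ in $F\times F$, and that $\CH^*(O_h)$ surjects onto $\CH^*(Z_h)$.

Let $\Omega$ be the open set $Z_0$ if $\eps\geq 2$, and $Z_0\cup Z_1$ if $\eps=1$. By Lemma \ref{numbers}, its complement has codimension at least $2$, and has at most $\nu$ irreducible components over $k$ of codimension $2$. By the localization sequence, it suffices to generate $\CH^2(\Omega)$ by restrictions of cycles on $F\times F$ whose classes are killed by $\pi$.

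The cycles coming from $G\times G$ are killed by $\pi$, and they generate $\CH^2(Z_0)$. This finishes the proof unless $\eps=1$ and $Z_1$ is a divisor in $\Omega$. In that case we must also account for the image of $\CH^1(Z_1)$.

Marking the common point of the two planes identifies $O_1$ with an open subset of a fibre product of two Grassmann bundles over $\PP^n$, and gives a map $\sigma:Z_1\to I\times I$. Hence $\CH^1(Z_1)$ is generated by $\sigma^*l_1$, $\sigma^*l_2$ and $\sigma^*\eta_1$, where the index names the factor from which a class is pulled back. For $u\in\{l_1,l_2,\eta_1\}$, set
$$\Gamma_u=(p\times p)_*\big(u\cdot(q\times q)^*\Delta_X\big)\in\CH^2(F\times F).$$
Over $\Omega$, the set $(q\times q)^{-1}(\Delta_X)$ equals $\sigma(Z_1)$, which has the expected codimension $2r+1=m$. So $\Gamma_u|_\Omega$ is a positive multiple of the image of $\sigma^*u$ in $\CH^2(\Omega)$.

The cycles $\Gamma_{l_1}$ and $\Gamma_{l_2}$ are divisible by $l_1$ and $l_2$ respectively, so $\pi$ kills them. The component of $[\Gamma_{\eta_1}]$ in $H^2(F)\otimes H^2(F)$ lies in $\Psi(H^{2r+2}(X))^{\otimes 2}$. Since $m$ is odd, $H^{2r+2}(X)=\QQ\eta^{r+1}$, and the $k$-class $\Psi(\eta^{r+1})$ is a multiple of $l$. So $\pi$ kills $\Gamma_{\eta_1}$ too.
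\end{proof}

\begin{lemm}\label{squares}
Let $v_1\in H$ be the class of a divisor on $F_\CC$. There are divisor classes $v_2,\ldots,v_N\in H$ such that $\gamma=\sum_{j=1}^N v_j\otimes v_j$ lies in $R$. If $\gamma\in C\otimes C$ for a subspace $C\subset H$, then $v_1\in C$.
\end{lemm}
\begin{proof}
The N\'eron-Severi group is unchanged by the extension of algebraically closed fields $\bar k\subset\CC$. So $v_1$ is the class of a divisor $D_1$ on $F_{\bar k}$. Let $D_1,\ldots,D_N$ be its Galois conjugates and $v_j$ their classes. The cycle $\sum D_j\times D_j$ is Galois invariant, hence defined over $k$, and its image in $R$ is $\gamma$. If $\gamma\in C\otimes C$ and $\mu:H\to\QQ$ is a linear form vanishing on $C$, then $\sum\mu(v_j)^2=0$, so $\mu(v_1)=0$.
\end{proof}

For $\xi\in H^4(F\times F)$, write $\xi^\flat$ for its component in $H^{2,0}(F)\otimes H^{0,2}(F)$. It depends only on $\pi(\xi)$.

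\begin{coro}\label{criterion}
Suppose that there are $k$-classes $\xi_1,\ldots,\xi_\nu\in H^4(F\times F)$ such that $\xi_1^\flat,\ldots,\xi_\nu^\flat$ are linearly independent. Then $\rho(F_\CC)=1$. In particular, this holds if $\nu=0$.
\end{coro}
\begin{proof}
By Proposition \ref{count}, the $\pi(\xi_i)$ form a basis of $R$, so $\flat$ is injective on $R$. The tensor $\gamma$ of Lemma \ref{squares} satisfies $\gamma^\flat=0$, because divisor classes have type $(1,1)$. Hence $\gamma=0$, and the lemma with $C=0$ gives $v_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem 2 when $\eps\geq 3$]
If $\delta\geq 3$, then $\nu=0$. If $\delta=2$, then $\nu=1$, and the tensor $[\Delta_F]^\flat$ has rank $p_g(F)$ by Poincar\'e duality. So it suffices to see that $p_g(F)>0$. Adjunction gives
\begin{equation}\label{canonical}
K_F=\mathcal O_F(M),\qquad M=\sum_i\frac{d_i}{r+1}\binom{d_i+r}{r}-n-1.
\end{equation}
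Since $d_i\geq 2$ and $\delta=2$, we get
$$M\geq 2(n-r)-\frac4{r+1}-n-1\geq\eps+s-3>0.$$
Thus $K_F$ is very ample.
\end{proof}

\section{Proof of the remaining cases}

From now on, $\eps\in\{1,2\}$. Quadrics with $\eps=1$ have $\nu=0$, so they are settled and we leave them aside. We treat in turn the two exceptional families, the other cases with $\nu=1$, and the eight cases with $\nu=2$.

One cycle serves for all of them. The component of $[\Delta_X]$ in $H^m(X)_\prim^{\otimes 2}$ is the $k$-class
$$\theta=[\Delta_X]-\frac1{\deg X}\sum_{i=0}^m\eta^i\otimes\eta^{m-i};$$
it is the tensor dual to the intersection form on $H^m(X)_\prim$. We obtain a $k$-class
$$T=(p\times p)_*(q\times q)^*\theta=(\Psi\otimes\Psi)(\theta)\in H^\eps(F)\otimes H^\eps(F).$$

\subsection{The exceptional cases}
Here $\eps=2$ and $\ud=(2)$ or $(2,2)$, so $\nu=1$. The $k$-class $q_*p^*l^{\delta-1}$ is a multiple of $\eta^{r+1}$. Hence, for primitive $\alpha\in H^m(X)$,
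$$\Psi(\alpha)\cdot l^{\delta-1}=\alpha\cdot q_*p^*l^{\delta-1}=0.$$
Together with Lemma \ref{cylinder}, this shows that $\Psi$ maps $H^m(X)_\prim$ isomorphically onto a subspace $C$ of $H$. Thus $\pi(T)$ is a non-zero element of $C\otimes C$, and it spans $R$ by Proposition \ref{count}. By Lemma \ref{squares}, every divisor class in $H$ lies in $C$.

Conversely, $\Psi(H^m(X)_\prim)$ has type $(1,1)$ by (a), so it is spanned by divisor classes. Therefore $\rho(F_\CC)=1+\dim C$. By (a), this equals $2$ for $\ud=(2)$, and $m+4=2r+6$ for $\ud=(2,2)$.

\subsection{The other cases with $\nu=1$}
We now leave the exceptional cases aside as well. Put $g=h^{m-r,r}(X)$. Lemma \ref{cylinder} embeds $H^m(X)_\prim$ in $H^\eps(F)$. If $g$ were $0$, this space would be zero for $\eps=1$, and purely of type $(r+1,r+1)$ for $\eps=2$. So $g>0$ by (a).

Define a $k$-class $\Theta\in H^4(F\times F)$ by $\Theta=T$ if $\eps=2$, and $\Theta=T^2$ if $\eps=1$. The next lemma holds whether $\nu$ is $1$ or $2$.

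\begin{lemm}\label{theta}
The tensor $\Theta^\flat$ is non-zero. Its rank is $g$ if $\eps=2$, and at most $\binom g2$ if $\eps=1$.
\end{lemm}
\begin{proof}
By the Hodge-Riemann relations, the component of $\theta$ in $H^{m-r,r}\otimes H^{r,m-r}$ is $\lambda\sum\alpha_j\otimes\bar\alpha_j$, for some basis $\alpha_1,\ldots,\alpha_g$ of $H^{m-r,r}(X)$ and some $\lambda\in\CC^*$. The holomorphic $\eps$-forms $\omega_j=\Psi(\alpha_j)$ are linearly independent by Lemma \ref{cylinder}. The component of $T$ in $H^{\eps,0}\otimes H^{0,\eps}$ is
$$T'=\lambda\sum_j\omega_j\otimes\bar\omega_j.$$
This proves the lemma for $\eps=2$.

For $\eps=1$, we have
$$\Theta^\flat=T'^2=-2\lambda^2\sum_{i<j}(\omega_i\wedge\omega_j)\otimes\overline{(\omega_i\wedge\omega_j)}.$$
The rank of this tensor is the dimension of the span of the $\omega_i\wedge\omega_j$, so we must show that these forms do not all vanish. As $T$ is invariant under the exchange of the two factors of $F\times F$, it is the sum of $T'$ and its transpose. Its restriction to the diagonal is therefore $w=2\lambda\sum[\omega_j\wedge\bar\omega_j]$. This is a $k$-class, hence a multiple of $l$. It is non-zero, since $\sqrt{-1}\int_F\omega_j\wedge\bar\omega_j\wedge l^{\delta-1}>0$ for each $j$. As $\delta\geq 2$, we get $w^2\neq 0$, so some $\omega_i\wedge\omega_j$ is non-zero.
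\end{proof}

If $\nu=1$, Corollary \ref{criterion} with $\xi_1=\Theta$ gives $\rho(F_\CC)=1$.

\subsection{The cases with $\nu=2$}\label{last}
In the eight cases of Lemma \ref{numbers}, $F$ is a surface. We apply Corollary \ref{criterion} to $\Theta$ and $[\Delta_F]$. Since $\Theta^\flat\neq 0$ and $[\Delta_F]^\flat$ has rank $p_g(F)$, it is enough to show that
\begin{equation}\label{goal}
p_g(F)>\rank\Theta^\flat.
\end{equation}
Crude estimates suffice. Noether's formula gives
$$K_F^2=10+10p_g-8h^{1,0}-h^{1,1}<10(p_g+1),$$
and $K_F^2=M^2l^2$ by (\ref{canonical}).

Let $x_0,\ldots,x_r$ be the Chern roots of $\Sigma^*$. The top Chern class of $\Sym^d\Sigma^*$ is the product of the forms $a_0x_0+\cdots+a_rx_r$ with $a_j\geq 0$ and $\sum a_j=d$. The factors $dx_0,\ldots,dx_r$ show that it is $d^{r+1}$ times an integral class. So the positive integer $l^2$ is divisible by $(d_1\cdots d_s)^{r+1}$, and
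$$K_F^2\geq M^2(d_1\cdots d_s)^{r+1}.$$
We use this bound when $\eps=2$. For planes on a cubic fivefold, we use instead the known degree $l^2=2835$ (see \cite[\S 2]{M}).\footnote{It can be checked by hand. With $c_i=c_i(\Sigma^*)$, one has $c_{10}(\Sym^3\Sigma^*)=27c_1c_3(8c_1^2c_2^2+4c_2^3+4c_1^3c_3-18c_1c_2c_3+27c_3^2)$. Pieri's rule on $G(3,7)$ then gives $l^2=27(8\cdot 11+4\cdot 6+4\cdot 5-18\cdot 3+27)=2835$.}

On the other side, (b) with $j=r$ bounds $g$. For $r=1$ it reads $g\leq\sum_i\binom{n+d_i-1}{n}$, and for the cubic fivefold it reads $g\leq 28$. Lemma \ref{theta} then gives an upper bound $b$ for $\rank\Theta^\flat$:
$$
\begin{array}{c|c|c|c|c|r|r}
\eps&r&\ud&n&M&K_F^2\geq&b\\ \hline
2&1&(5)&5&9&2025&126\\
2&1&(4,2)&6&6&2304&91\\
2&1&(3,3)&6&5&2025&56\\
2&1&(3,2,2)&7&4&2304&52\\
2&1&(2,2,2,2)&8&3&2304&36\\
2&2&(3,2)&8&5&5400&55\\
2&3&(2,2,2)&11&3&36864&10\\
1&2&(3)&6&3&25515&378
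\end{array}
$$
In every row $K_F^2>10(b+1)$, so $p_g(F)>b$. This proves (\ref{goal}), and with it Theorem 2.\qed

\end{document}
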